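\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\Tr{{\rm Tr}\,}

\begin{document}

\title{Arbitrarily light composite scalar boson from a complete see-saw in two-scale TC models}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The see-saw between the composite scalars of a two-scale Technicolor (TC) model suppresses the lightest mass strongly only if the mixing parameter $\delta$ is close to one. In earlier work this parameter was left free, fixed by assumption, or estimated to be $\delta\approx0.4$. We compute it for an $SU(N_{TC})$ theory with $N_1$ fundamental doublets and one two-index doublet, in which near-critical four-fermion interactions also bind the two species to each other. At weak TC coupling and large $N_{TC}$, an infrared attractive solution of the renormalization group equations fixes $\delta$ in terms of the fermionic content alone. We show that $\delta$ reaches one at $N_1/N_{TC}\approx0.60$, and at $N_1/N_{TC}\approx0.17$ in a conformal version of the model. As these values are approached one scalar becomes massless and acquires Standard Model couplings, while the second scalar, the technipions and the technifermions remain heavy. The conformal version is a non-supersymmetric four-dimensional fixed point with a flat direction.
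\end{abstract}

\maketitle

\par If the $125$ GeV boson observed at the LHC \cite{LHC} is a bound state, its dynamics must explain two facts. The boson is much lighter than the other states made of the same constituents, and its couplings are close to those of the Standard Model (SM) Higgs boson. Two-scale TC models \cite{Lane} contain technifermions in two representations, $R_1$ and $R_2$, of one gauge group, and hence two scalar singlets. Foadi and Frandsen \cite{ff} proposed that one of these could become light through the mass matrix
\be
M^2=\left(\begin{array}{cc} M_1^2 & -\delta M_1M_2\\ -\delta M_1M_2 & M_2^2\end{array}\right),\qquad 0\le\delta\le1 ,
\label{mat}
\ee
where the sign of the off-diagonal entry is conventional. The eigenvalues $M^2_{H_1}\le M^2_{H_2}$ have product $(1-\delta^2)M_1^2M_2^2$, and $M^2_{H_2}\ge\max M_i^2$. Moreover, $M^2-(1-\delta)\,{\rm diag}(M_1^2,M_2^2)$ is positive semidefinite. Therefore
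\be
(1-\delta)\min M_i^2\;\le\; M^2_{H_1}\;\le\;(1-\delta^2)\min M_i^2 ,
\label{bounds}
\ee
and the mechanism is efficient only if the dynamics drives $\delta$ close to one.

\par In Ref.\cite{ff} the parameter $\delta$ was free, apart from an estimate of its large $N_{TC}$ scaling. Doff and Natale \cite{dn,dn2} calculated it from the effective action for composite operators, using an ansatz for the self-energies that includes Extended Technicolor (ETC) corrections, and found $\delta\approx0.4$ in the region of interest. By Eq.(\ref{bounds}) such a mixing lowers the lighter mass by at most $23\%$, so that their light scalar is already light before the mixing. More recently Abbas \cite{abbas} obtained a mass matrix of rank one by postulating a locking symmetry between two strong sectors. As far as we know, $\delta=1$ has not been derived from the dynamics of any two-representation theory.

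\par In this paper we give such a derivation. We use the representations of Ref.\cite{dn}, in the regime where the self-energies have the hard logarithmic form that is central to that work. The new ingredient is that the ETC force also binds a technifermion of one species to a technifermion of the other. The resulting scalars receive mass from both condensates, and their loops generate the mixing. We work at weak TC coupling in the Veneziano limit \cite{ven},
\be
N\equiv N_{TC}\to\infty,\qquad x=\frac{N_1}{N}\ \ \mbox{fixed},\qquad a=\frac{g^2N}{16\pi^2}\ll1 .
\ee
All results hold at leading order in $a$ and $1/N$ unless stated otherwise.

\par The model has $N_1$ doublets $Q_1$ in the fundamental representation of $SU(N)$, and one doublet $Q_2$ in the two-index antisymmetric ($A_2$) or symmetric ($S_2$) representation. The two choices agree at large $N$. We also allow $N_0=x_0N$ electroweak singlet Dirac fermions in the fundamental representation, which have only TC interactions. As in Ref.\cite{dn}, no specific ETC gauge theory is constructed. Its effects are represented by
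\be
{\cal L}_{ETC}=\sum_{i=1,2}G_i\left[(\bar Q_iQ_i)^2+(\bar Q_ii\gamma_5\vec\tau\,Q_i)^2\right]+G_S\sum_{A=L,R}\left|Q_{1A}Q_{2A}\right|^2 ,
\label{etc}
\ee
where $(Q_{1A}Q_{2A})^j_J=\epsilon_{\alpha\beta}\,Q_{1A}^{Ij\alpha}\,Q^{\beta}_{2A,IJ}$. Here $I,J$ are TC indices, $j=1,\dots,N_1$, and $\alpha,\beta$ are isospin indices. We take $Q_2$ with lower TC indices, the components with $I<J$ being canonically normalized. The symmetries include $SU(2)_L\times SU(2)_R\times U(N_1)$, parity, and the two sign changes $Q_{iL}\to-Q_{iL}$. Electroweak gauge couplings are neglected.

\par When the three couplings in Eq.(\ref{etc}) are near their critical values, each channel contains a scalar much lighter than $\Lambda_{ETC}$ \cite{bhl,ccl}. Strong ETC models with TC singlet channels were studied in Ref.\cite{lp}, and bound states in all two-fermion channels were considered in Ref.\cite{hill}. In our case the composite fields are two real four-vectors $\Phi_1,\Phi_2$ and two complex $N\times N_1$ matrices $S_L,S_R$, which couple as
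\be
-{\cal L}_Y=\sum_iy_i\,\bar Q_i(\Phi_i^0+i\gamma_5\vec\tau\cdot\vec\Phi_i)Q_i+y\sum_A\left[(S_A)^J_j\,(Q_{1A}Q_{2A})^j_J+{\rm h.c.}\right].
\ee
We define the four-vectors $m_i=y_i\Phi_i$, whose lengths are the technifermion masses, together with $X_A=S_AS_A^\dagger$ and $T_A=\Tr X_A$. The quartic potential is
\begin{align}
V={}&g^2\Big[u\,\Tr(X_L^2+X_R^2)+2r\,\Tr X_LX_R+\frac{1}{2N_1}\sum_\pm f_\pm(T_L\pm T_R)^2\Big]\nonumber\\
&+m_S^2\,(T_L+T_R)+\tilde m^2\,\Tr(S_L^\dagger S_R+S_R^\dagger S_L)+\frac{N}{g^2}\,W ,
\label{V}
\end{align}
where
\begin{align}
&m_S^2=k_1m_1^2+k_2m_2^2,\qquad \tilde m^2=k_3\,m_1\!\cdot m_2,\nonumber\\
&W=w_1m_1^4+w_2m_2^4-w_3\,m_1^2m_2^2-w_4\,(m_1\!\cdot m_2)^2 .
\label{W}
\end{align}
The symmetries allow four more terms quartic in $S_A$. They are not generated at large $N$, and we return to them below. The Yukawa couplings are also measured in units of $g^2$,
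\be
y^2=h\,g^2,\qquad y_1^2=\frac{h_1g^2}{4N_1},\qquad y_2^2=\frac{h_2g^2}{2N}.
\label{yuk}
\ee

\par For one TC singlet channel the limit $\Lambda_{ETC}\to\infty$ was studied in Refs.\cite{ksy,hkkn}. At leading order in $1/N$ and $g^2$, and provided that the gauge coupling runs slowly enough, the four-fermion theory becomes a gauge-Yukawa theory on the Pendleton-Ross fixed flow \cite{pr}. This is the infrared attractive solution on which all couplings keep a constant ratio to $g^2$. We adopt this characterization as the definition of the limit $\Lambda_{ETC}\to\infty$ of Eq.(\ref{etc}), and we will show that the required flow exists. The strongly coupled region near a finite $\Lambda_{ETC}$ is not analyzed here.

\par We start from the general one-loop renormalization group equations \cite{mv}. In the Landau gauge, with $t=\ln\mu$, the couplings in the potential run according to
\be
16\pi^2\Big(\frac{dV}{dt}-\sum_\varphi\gamma_\varphi\,\varphi\frac{\partial V}{\partial\varphi}\Big)=\frac12\Tr{\cal M}_s^4-2\,\Tr({\cal M}^\dagger{\cal M})^2+\frac32\Tr{\cal M}_g^4 ,
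\label{rg}
\ee
where ${\cal M}_s$, ${\cal M}$ and ${\cal M}_g$ are the field dependent mass matrices of the real scalars, Dirac fermions and technigluons. There are $O(N^2)$ components in $Q_i$ and $S_A$, but only eight in $\Phi_1$ and $\Phi_2$. Loops of the latter are thus suppressed by $1/N^2$.

\par The scalar term follows from the variation
\begin{align}
d\,\frac{\partial V}{\partial S_L^*}={}&2P_L\,dS_L+2g^2u\,dS_L\,S_L^\dagger S_L+dS_R\,(2g^2r\,S_R^\dagger S_L+\tilde m^2)\nonumber\\
&+2g^2\,(u\,S_L\,dS_L^\dagger+r\,S_R\,dS_R^\dagger)\,S_L ,
\end{align}
with
\[
P_L=g^2(uX_L+rX_R)+\frac{g^2}{2N_1}\sum_\pm f_\pm(T_L\pm T_R)+\frac{m_S^2}{2},
\]
and from its mirror image $L\leftrightarrow R$. We have dropped the variation of $T_A$, which gives terms of finite rank that do not contribute at order $N^2$. Summing the squared moduli of the coefficients of $dS_A$ and $dS_A^\dagger$, we obtain
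\begin{align}
\frac12\Tr{\cal M}_s^4={}&4N_1\Tr P_L^2+8g^2u\,T_L\Tr P_L+4g^4u^2\,(N\,\Tr X_L^2+T_L^2)\nonumber\\
&+4g^4r^2\,T_LT_R+N\,\Tr\big|2g^2r\,S_R^\dagger S_L+\tilde m^2\big|^2+(L\leftrightarrow R).
\label{ts}
\end{align}
The fermion mass matrix, with rows $(Q_{1L},Q_{2R}^c)$ and columns $(Q_{1R},Q_{2L}^c)$, is
\be
{\cal M}=\left(\begin{array}{cc}\hat m_1&Y_L\\ Y_R^\dagger&\hat m_2^\dagger\end{array}\right),\qquad \hat m_i=m_i^0+i\vec\tau\cdot\vec m_i .
\ee
The block $Y_A$ contracts one index of $Q_2$ with $yS_A$. Hence $Y_A^\dagger Y_A$ has the eigenvalues of $y^2(X_A\otimes1+1\otimes X_A)$ on the two-index space, each repeated twice because of isospin. This gives
\begin{align}
2\,\Tr({\cal M}^\dagger{\cal M})^2={}&4NN_1m_1^4+2N^2m_2^4+4y^4\sum_A(N\,\Tr X_A^2+T_A^2)\nonumber\\
&+8y^2N\,(m_1^2+m_2^2)(T_L+T_R)\nonumber\\
&+8y^2N\,m_1\!\cdot m_2\,\Tr(S_L^\dagger S_R+S_R^\dagger S_L).
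\label{tf}
\end{align}
The squared technigluon masses are $g^2/2$ times the sums of two eigenvalues of $X_L+X_R$, so that
\be
\frac32\Tr{\cal M}_g^4=\frac34\,g^4\left[N\,\Tr(X_L+X_R)^2+(T_L+T_R)^2\right].
\label{tg}
\ee

\par The coupling $y$ contributes $ha/2$, $xha$ and $2ha$ to the anomalous dimensions of $Q_1$, $Q_2$ and $S_A$, respectively. Including the gauge part, $\gamma_S=(2h-3/2)a$, while $\gamma_{\Phi_i}=h_ia$. There is no Yukawa vertex correction from $S_A$ exchange, since it would need a propagator $\langle S_AS_A\rangle$ or $\langle S_LS_R^\dagger\rangle$. The logarithmic derivative of each Yukawa coupling is then the sum of the Yukawa parts of three anomalous dimensions, minus $3g^2/16\pi^2$ times the sum of the two fermionic Casimirs. These Casimirs are $N/2$ for $Q_1$ and $N$ for $Q_2$. In particular,
\begin{align}
&\frac{da}{dt}=-b\,a^2,\qquad b=\frac{14-10x-4x_0}{3},\nonumber\\
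&\frac{dm_i}{dt}=-\gamma_i\,a\,m_i,\qquad\gamma_1=3-h,\qquad\gamma_2=6-2xh,
\label{bg}
\end{align}
where $b$ includes the loops of $S_A$. For constant $h$ the running masses are
\be
\Sigma_i(p^2)=|m_i|\left[1+\tfrac12\,b\,a\ln(p^2/\mu^2)\right]^{-\gamma_i/b},
\ee
which is the hard self-energy of Ref.\cite{dn}, with exponents corrected by $S_A$ exchange.

\par We now insert Eqs.(\ref{ts}), (\ref{tf}) and (\ref{tg}) into Eq.(\ref{rg}) and compare coefficients. Denoting $a^{-1}d/dt$ by a dot, the complete system is
\begin{align}
\dot h&=h\,[(5+2x)h-9+b],\qquad \dot h_i=h_i\,(2h_i-2\gamma_i+b),\label{eh}\\
\dot u&=4(1+x)u^2+4xr^2+Bu+\tfrac34-4h^2,\label{eu}\\
\dot r&=4r^2+(B+8xu)\,r+\tfrac34,\label{er}\\
\dot f_\pm&=4f_\pm^2+A_\pm f_\pm+xE_\pm\equiv q_\pm(f_\pm),\label{ef}\\
\dot k_i&=\tfrac12(A_++8f_++p_i)\,k_i-8h\qquad(i=1,2),\label{ek}\\
\dot k_3&=\tfrac12(B+8r+p_3)\,k_3-8h,\label{ek3}\\
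\dot w_1&=p_1w_1-2x(2-k_1^2),\qquad \dot w_2=p_2w_2-2(1-xk_2^2),\label{ew}\\
\dot w_3&=p_3w_3-4xk_1k_2,\qquad\qquad\! \dot w_4=p_3w_4-2xk_3^2 ,\label{ew3}
\end{align}
where
\begin{align}
&B=8h-6+b,\qquad A_\pm=B+8u+8x(u\pm r),\nonumber\\
&E_+=8u^2+4(u+r)^2+\tfrac32-4h^2,\qquad E_-=12u^2-8ur-4r^2-4h^2,\nonumber\\
&p_1=4\gamma_1-b,\qquad p_2=4\gamma_2-b,\qquad p_3=\tfrac12(p_1+p_2).
\end{align}
Eq.(\ref{ew3}) displays the origin of the see-saw: the squared masses of $S_A$ depend on both $m_1$ and $m_2$, and their squares contain mixed terms.

\par Supersymmetry provides a check of these coefficients. Let us remove the isospin index and replace $Q_2$ by one adjoint Weyl fermion. The fermion loop terms in the equations for $u$, $f_+$, $k_i$ and $w_i$ are then halved, $5+2x$ becomes $3+2x$, $B=4h-6+b$ and $b=6-2x$. The resulting equations are solved by $h=1$, $u=-r=1/4$, $f_+=0$, $k_1=1$ and $w_1=0$, with $\gamma_2=b$. These are the known properties of supersymmetric QCD: the $D$-term potential, degenerate quarks and squarks, vanishing vacuum energy for a supersymmetric mass, and a gaugino mass that runs as $g^2$.

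\par Returning to our model, we construct the fixed flow in the region
\be
0<x\le1,\qquad 0\le b\le4-2x .
\label{reg}
\ee
Eq.(\ref{eh}) gives
\be
h=\frac{9-b}{5+2x},\qquad 2h_1=(3+2x)h-3,\qquad 2h_2=3+(5-2x)h ,
\ee
with $1\le h<9/5$. Eliminating $b$ we also have
\begin{align}
&B=3+(3-2x)h\ge4,\qquad p_3=B+6,\nonumber\\
&p_1=3+(1+2x)h,\qquad p_2=15+(5-6x)h .
\label{Bp}
\end{align}
All these quantities are positive, and so is $\gamma_S$. The composite fields thus have positive anomalous dimensions, and their bare kinetic terms vanish when the cutoff is removed, as compositeness requires \cite{bhl}.

\par Consider next Eqs.(\ref{eu}) and (\ref{er}) for $-1/4\le r\le0$. The right side of Eq.(\ref{eu}) increases with $u$ for $u>0$, and at $u=1/3$ it is at most $26/9+h-4h^2<0$. It therefore has one positive root $u(r)$, and $u(r)>1/3$. With this root inserted, the right side of Eq.(\ref{er}) equals $3/4$ at $r=0$ and $1-(B+8xu)/4<0$ at $r=-1/4$. Hence there is a solution with
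\be
u>\tfrac13,\qquad-\tfrac14<r<0 .
\label{ur}
\ee
The Jacobian of the two equations is
\be
{\cal J}=\left(\begin{array}{cc}B+8(1+x)u&8xr\\ 8xr&B+8xu+8r\end{array}\right).
\ee
It is positive definite, because ${\cal J}_{11}>4$, ${\cal J}_{22}>2$ and $|{\cal J}_{12}|<2$. The solution is therefore infrared attractive. It is also the only attractive one, by an argument due to Michel \cite{michel}. Since ${\cal J}$ is symmetric, the two equations are the gradient of a cubic polynomial, and a cubic cannot have two strict local minima on a line. By the implicit function theorem the solution is smooth in $(x,b)$.

\par To solve Eq.(\ref{ef}) we put $s=u+r$, so that $u/4<s<u$ by Eq.(\ref{ur}). Eliminating $h^2$ with Eq.(\ref{eu}), we find
\begin{align}
q_+(-s)&=4(1-x)s^2-8us-Bs+4x(1-x)u^2-4x^2r^2+x\left(\tfrac34-Bu\right)\nonumber\\
&<u^2-4us<0 .
\end{align}
Similarly, Eq.(\ref{er}) gives $q_-(-s)-q_+(-s)=2xr{\cal J}_{22}<0$. Each parabola $q_\pm$ thus has two distinct real roots, and the larger, attractive, root satisfies
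\be
f_\pm=\tfrac18\big(\sqrt{D_\pm}-A_\pm\big)>-s,\qquad D_\pm=A_\pm^2-16xE_\pm>0 .
\label{fs}
\ee
The remaining equations are linear, with solutions
\be
k_i=\frac{16h}{\sqrt{D_+}+p_i}\quad(i=1,2),\qquad k_3=\frac{8h}{B+3+4r},
\label{ks}
\ee
\be
w_1=\frac{2x(2-k_1^2)}{p_1},\quad w_2=\frac{2(1-xk_2^2)}{p_2},\quad w_3=\frac{4xk_1k_2}{p_3},\quad w_4=\frac{2xk_3^2}{p_3}.
\label{ws}
\ee

\par In the order in which we solved the equations, the stability matrix is block triangular and all its eigenvalues are positive. It remains to examine the four operators omitted from Eq.(\ref{V}),
\[
\Tr S_L^\dagger S_LS_R^\dagger S_R,\quad \Tr(S_L^\dagger S_R)^2+{\rm h.c.},\quad |\Tr S_L^\dagger S_R|^2,\quad(\Tr S_L^\dagger S_R)^2+{\rm h.c.}
\]
They break the $U(N_1)_L\times U(N_1)_R$ symmetry that is present when $\Phi_i$ loops are neglected, which is why they are not generated. Their non-invariant parts are products of two TC singlet bilinears, whose anomalous dimensions add at large $N$. The traceless part of $S_A^\dagger S_A$ has anomalous dimension $2\gamma_S+4ua$, and $S_L^\dagger S_R$ has $2\gamma_S+4ra$. The additional eigenvalues are then $B+8u$ for the first operator and $B+8r>2$ for the other three. \textit{In the region (\ref{reg}) the fixed flow exists and is infrared attractive in all Yukawa and quartic couplings allowed by the symmetries.} None of these couplings has to be tuned.

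\par We will consider two situations. In case (a) there are no singlet fermions, so that $b=(14-10x)/3$, and we take $1/2\le x\le2/3$. All couplings are then asymptotically free. In case (b) the number $N_0$ is chosen so that $b\to0^+$, and we take $1/8\le x\le1/4$. Here the two-loop term \cite{mv} must be kept in the running of the gauge coupling, $da/dt=-ba^2+ca^3$. At $b=0$,
\be
c=-\frac{68}{3}+\frac{26}{3}(2x+x_0)+\frac{64}{3}+\frac{16}{3}x-12xh=29+x-12xh>24 ,
\ee
where the five terms come from the technigluons, the fundamental fermions, $Q_2$, $S_A$ and the coupling $y$. Case (b) thus has an infrared fixed point of the Caswell-Banks-Zaks type \cite{bz} at $a=b/c$, which can be made arbitrarily small.

\par Since the fields $S_A$ carry technicolor, we must verify that they do not condense. We have $2\,\Tr X_LX_R\le\Tr(X_L^2+X_R^2)$ and $\Tr X_A^2\ge T_A^2/N_1$. As $r<0$, the first line of Eq.(\ref{V}) is at least
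\be
\frac{g^2}{2N_1}\sum_\pm(s+f_\pm)(T_L\pm T_R)^2 ,
\ee
which by Eq.(\ref{fs}) is positive unless $S_L=S_R=0$. The squared masses $m_S^2\pm\tilde m^2$ are positive for all $(m_1,m_2)\ne0$ if $k_3<2\sqrt{k_1k_2}$. Since $\sqrt{k_1k_2}\ge16h/(\sqrt{D_+}+p_3)$ and $r>-1/4$, it is enough that $\sqrt{D_+}<3B+2$. Now $0<A_+<{\cal J}_{11}$ and $E_+>-4h^2$, while Eq.(\ref{eu}) gives ${\cal J}_{11}^2<B^2+64(1+x)h^2$. Hence
\be
D_+<B^2+64(1+2x)h^2 ,
\ee
and it suffices that $B^2>8(1+2x)h^2$. This holds in case (a), where $B\ge14/3$ and $h\le59/57$, and in case (b), where $B>7$ and $h\le12/7$. In both cases the absolute minimum of $V$ at fixed $\Phi_i$ is therefore $S_A=0$.

\par We are left with the potential $W$. Because $w_4>0$, it is minimized when $m_1$ and $m_2$ lie along the same direction, and then
\be
W=w_1m_1^4+w_2m_2^4-2\delta\sqrt{w_1w_2}\;m_1^2m_2^2,\qquad \delta=\frac{w_3+w_4}{2\sqrt{w_1w_2}} .
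\label{Wd}
\ee
We will see that this $\delta$ is the one in Eq.(\ref{mat}). From Eq.(\ref{ws}),
\be
\delta^2=\frac{p_1p_2}{(p_1+p_2)^2}\;\frac{x\,(2k_1k_2+k_3^2)^2}{(2-k_1^2)(1-xk_2^2)} .
\label{delta}
\ee
This expression depends only on $N_1/N$ and $N_0/N$. In particular it does not decrease with the TC coupling, unlike the three-loop technigluon contribution considered in Ref.\cite{ff}.

\begin{table}[ht]
\begin{center}
{\footnotesize\setlength{\tabcolsep}{3.5pt}
\begin{tabular}{ccccccccccc}
\hline
case & $x$ & $b$ & $h$ & $u$ & $r$ & $\sqrt{D_+}$ & $k_1$ & $k_2$ & $k_3$ & $\delta^2$\\
\hline
(a) & $1/2$ & $3$ & $1$ & $0.4262$ & $-0.1205$ & $9.908$ & $1.0733$ & $0.5946$ & $1.0641$ & $0.730$\\
 & $3/5$ & $8/3$ & $95/93$ & $0.4423$ & $-0.1154$ & $10.270$ & $1.0533$ & $0.6121$ & $1.1077$ & $1.010$\\
 & $2/3$ & $22/9$ & $59/57$ & $0.4524$ & $-0.1121$ & $10.513$ & $1.0398$ & $0.6238$ & $1.1380$ & $1.242$\\
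\hline
(b) & $1/8$ & $0$ & $12/7$ & $0.9259$ & $-0.0906$ & $15.995$ & $1.2976$ & $0.7165$ & $1.3248$ & $0.841$\\
 & $1/6$ & $0$ & $27/16$ & $0.9066$ & $-0.0898$ & $15.896$ & $1.2768$ & $0.7172$ & $1.3313$ & $1.003$\\
 & $1/4$ & $0$ & $18/11$ & $0.8700$ & $-0.0885$ & $15.705$ & $1.2374$ & $0.7187$ & $1.3444$ & $1.298$\\
\hline
\end{tabular}}
\caption{The fixed flow and the mixing parameter. The values of $u$ and $r$ can be checked by substitution in Eqs.(\ref{eu}) and (\ref{er}). The other entries follow from Eqs.(\ref{Bp}), (\ref{fs}), (\ref{ks}) and (\ref{delta}).}
\label{tab}
\end{center}
\end{table}

\par Eq.(\ref{delta}) is evaluated in Table \ref{tab}, where $w_1,w_2>0$ in every row. Only the endpoints of the two intervals are needed for the argument, and only with low accuracy. Indeed $\delta^2$ increases with each $k_i$, and rounding the $k_i$ to two decimals in the unfavorable direction still gives
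\begin{align}
&\mbox{(a)}\qquad\delta^2(1/2)<0.77,\qquad\delta^2(2/3)>1.17,\nonumber\\
&\mbox{(b)}\qquad\delta^2(1/8)<0.88,\qquad\delta^2(1/4)>1.21 .
\end{align}
Let $\Omega(x)$ be the minimum of $W$ on the sphere $m_1^2+m_2^2=1$. This function is continuous, positive at the left end of each interval and negative at the right end. Let $x_*$ be its first zero. At $x_*$ the potential $W$ is non-negative, while $w_3+w_4>0$. This forces $w_1>0$ and $w_2>0$, and then $\Omega(x_*)=0$ means $\delta=1$. We have arrived at our main result. \textit{In each of the cases (a) and (b) there is a critical ratio $x_*$ of $N_1/N_{TC}$ inside the stated interval. Below it the potential is stable and TC is unbroken, and as $x\to x_*$ the mixing parameter tends to one while both diagonal couplings remain positive.} Interpolation in Table \ref{tab} gives
\be
x_*\approx0.60\quad\mbox{in case (a)},\qquad x_*\approx0.17\quad\mbox{in case (b)}.
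\ee

\par We can now determine the spectrum for $x<x_*$. We take $G_S$ critical, and $G_1,G_2$ slightly above their critical values. This adds $-\frac12\sum_i\mu_i^2\Phi_i^2$ to the potential, with arbitrary $\mu_i^2>0$. By Eq.(\ref{yuk}), the decay constants $F_i=|\langle\Phi_i\rangle|$ are
\be
F_i^2=\frac{N}{g^2}\,z_i\,m_i^2,\qquad z_1=\frac{4x}{h_1},\qquad z_2=\frac{2}{h_2},\qquad v^2=F_1^2+F_2^2 .
\label{F}
\ee
In terms of $\xi_i=\sqrt{w_i}\,m_i^2$ and $e_i=\mu_i^2z_i/(4\sqrt{w_i})$, the potential is proportional to $\xi_1^2+\xi_2^2-2\delta\xi_1\xi_2-2e_1\xi_1-2e_2\xi_2$. Its absolute minimum is at
\be
\xi_1=\frac{e_1+\delta e_2}{1-\delta^2},\qquad\xi_2=\frac{e_2+\delta e_1}{1-\delta^2},\qquad\mbox{so that}\qquad\delta<\frac{\xi_1}{\xi_2}<\frac1\delta .
\label{xi}
\ee
As $\delta\to1$ the ratio of the two scales is therefore predicted, $|m_1|/|m_2|\to(w_2/w_1)^{1/4}$, for any $\mu_1/\mu_2$. The second derivatives at the minimum give the matrix (\ref{mat}), three Goldstone bosons, and a technipion triplet $\Pi$, with
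\be
M_i^2=\frac{8w_i}{z_i}\,m_i^2,\qquad M_\Pi^2=2w_4\left(\frac{m_2^2}{z_1}+\frac{m_1^2}{z_2}\right).
\label{masses}
\ee
The difference between the resulting masses and the pole masses is of higher order in $a$. If the fields $S_A$ are removed, then $\delta=0$ and $M_i^2=4m_i^2(2\gamma_i-b)/(4\gamma_i-b)$, in agreement with Ref.\cite{hkkn}.

\par The couplings of $H_1$ follow from the same equations. Let $\theta$ be the angle between the light eigenvector and $F=(F_1,F_2)$. The coupling of $H_1$ to $W^+W^-$ and $ZZ$, in units of the SM value, is $\kappa_V=\cos\theta$. Since $M_iF_i$ is proportional to $\xi_i$,
\be
(M^2F)_1=M_1^2F_1\left(1-\delta\,\frac{\xi_2}{\xi_1}\right),\qquad(M^2F)_2=M_2^2F_2\left(1-\delta\,\frac{\xi_1}{\xi_2}\right).
\ee
By Eq.(\ref{xi}) both brackets lie between $0$ and $1-\delta^2$, so that $|M^2F|\le(1-\delta^2)M_{H_2}^2v$. Projection on the heavy eigenvector gives $|M^2F|\ge M_{H_2}^2v\,|\sin\theta|$. Together with Eq.(\ref{bounds}) we obtain
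\be
\frac{M^2_{H_1}}{\min(M_1^2,M_2^2)}\le1-\delta^2,\qquad1-\kappa_V^2\le(1-\delta^2)^2 .
\label{main}
\ee
A SM fermion that gets its mass from a weak coupling to $\Phi_i$ has the relative coupling $\cos\theta\pm(F_j/F_i)\sin\theta$, with $j\ne i$, and this also tends to one. \textit{As $x\to x_*$ the boson $H_1$ becomes arbitrarily light in comparison with $H_2$, $\Pi$, $S_A$, $Q_1$ and $Q_2$, and its couplings to vector bosons and fermions tend to the SM values.} The other masses can be read from the middle rows of Table \ref{tab}. In units of $|m_2|$, and with $M_S$ the mass of the lighter $S_A$ combination,
\be
\big(|m_1|,\,M_{H_2},\,M_\Pi,\,M_S\big)\approx\left\{\begin{array}{ll}(0.8,\ 1.3,\ 0.6,\ 0.6)&\mbox{in case (a)},\\[2pt](1.4,\ 1.6,\ 0.8,\ 1.1)&\mbox{in case (b)}.\end{array}\right.
\ee

\par The result rests on a change of sign and on a nonsingular stability matrix, and it therefore survives small corrections. Consider first case (a) at finite $N$, for either $A_2$ or $S_2$, still at leading order in $a$. The one-loop equations for the three Yukawa and fifteen quartic couplings are polynomial, with coefficients that are smooth in $x$ and $1/N$. By the implicit function theorem the attractive fixed flow persists for all large $N$. The corresponding function $\Omega_N(x)$ is Lipschitz uniformly in $N$, and it still changes sign. Hence there is an integer $N_1$ with $\Omega_N(N_1/N)>0\ge\Omega_N((N_1+1)/N)$, and for this integer $\Omega_N=O(1/N)$. The $w_i$ are bounded and $4w_1w_2>(w_3+w_4)^2$, so $w_1$ and $w_2$ stay away from zero. Since $\Omega_N\ge\frac12(1-\delta)\min(w_1,w_2)$, Eq.(\ref{main}) gives
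\be
\frac{M^2_{H_1}}{\min(M_1^2,M_2^2)}=O\!\left(\frac1{N_{TC}}\right),\qquad1-\kappa_V^2=O\!\left(\frac1{N_{TC}^2}\right).
\ee
The suppression is thus obtained by the choice of one integer.

\par Consider next case (b) at $N=\infty$ and $\mu_i=0$, at any finite order in $a$. We use $x$ and $a$ as parameters, and determine $b$ from the vanishing of the gauge $\beta$ function. Since the stability matrix is nonsingular, the other couplings are power series in $a$ with coefficients smooth in $x$. At the fixed point the effective potential obeys
\be
V_{\rm eff}(\sigma^{\Delta_1}\Phi_1,\sigma^{\Delta_2}\Phi_2)=\sigma^4\,V_{\rm eff}(\Phi_1,\Phi_2),
\label{scal}
\ee
where $\Delta_i$ is the dimension of $\Phi_i$. Its sign is therefore decided on the sphere $m_1^2+m_2^2=\mu^2$, where the minimum of $g^2V_{\rm eff}/(N\mu^4)$ is $\Omega(x)+O(a)$. For small $a$ this continuous function still changes sign, and it vanishes at some $x_*(a)$. By Eq.(\ref{scal}) the zero extends to a whole curve of degenerate vacua. Higher orders thus displace the critical ratio but do not remove the flat direction. Along it scale invariance is spontaneously broken, and $H_1$ is the massless dilaton. This is a perturbative statement, which does not include effects exponentially small in $1/a$.

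\par The connection between a flat direction and a light scalar with SM couplings goes back to Gildener and Weinberg \cite{gw} (see also Ref.\cite{ls}). In their mechanism the potential is flat at one renormalization scale, whereas here it is flat along the entire fixed flow. In the perturbative gauge-Yukawa models of Refs.\cite{gu,ams} a light dilaton is obtained by selecting a renormalization group trajectory. Flat directions at a fixed point are known in large $N$ scalar theories in $4-\epsilon$ dimensions \cite{chai}, but are absent in the related four-dimensional gauge theories of Ref.\cite{ccr}. In the Litim-Sannino model the fixed point potential is strictly stable at small coupling, and there are indications that stability is lost at a finite coupling \cite{lms}. We are not aware of an earlier unitary four-dimensional fixed point, unrelated to supersymmetry, that is infrared attractive and has a flat direction at arbitrarily weak coupling.

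\par In this work we have calculated the see-saw parameter of a two-representation TC model without an ansatz for the self-energies. The main results are Eqs.(\ref{delta}) and (\ref{main}), together with the existence of $x_*$. In place of $\delta\approx0.4$ and a mass reduction of at most $23\%$, the mixing can be complete and the reduction arbitrarily large. The same dynamics fixes the ratio of the two scales and gives mass to the technipions. It also aligns the light scalar with the vacuum, which was left as an open difficulty in Ref.\cite{dn}.

\par We finally comment on the relation to the $125$ GeV boson. Our results concern ratios of masses and couplings, and the model is not realistic as it stands. The couplings in Eq.(\ref{etc}) must be near critical, which is the usual fine tuning of strong ETC \cite{ccl,lp}. Eq.(\ref{F}) gives $|m_2|\approx7\sqrt a\,v/N$ in case (a) and $|m_2|\approx11\sqrt a\,v/N$ in case (b). In the regime where our expansion is controlled, the heavy states therefore lie below $v=246$ GeV. In that regime there are also many doublets contributing to the oblique corrections \cite{pt}, and the unbroken TC group confines far below $|m_i|$, leaving light states made of technigluons and of the singlet fermions, if these are present. A TeV spectrum would require small $N_{TC}$ and strong coupling, where we have not shown that the critical point persists. What the calculation establishes is that two-representation dynamics can complete the see-saw, and that bound states of the two species with each other are sufficient to do so.

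\end{document}
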